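\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\f}{\infty}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\begin{document}

\title[Finitely and countably many expansions]{Points with finitely or countably many expansions over the digits $\set{0,1,q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U_q^{(k)}$ be the set of numbers with exactly $k$ expansions in base $q$ over the digits $\set{0,1,q}$. Dajani, Jiang, Kong and Li proved that for $q>q_c\approx2.32472$ the Hausdorff dimension of $\U_q^{(k)}$ is the same for all finite $k$, and that $\U_q^{(\aleph_0)}$ is countable unless $q_c<q<q^*=(3+\sqrt5)/2$. We answer their three questions about the interval $(q_c,q^*)$. For every $q$ in this interval we compute the common dimension from the smallest positive zero of an explicit power series. The corresponding Hausdorff measure is positive and finite for $k=1$ and infinite for $k\ge2$, and the dimension has a Devil's staircase behavior. Finally, we show that
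\[
\dim_H\U_q^{(\aleph_0)}=\dim_H\U_q^{(1)}>0
\]
for a continuum of bases, which are dense in $[1+\sqrt2,q^*]$ and accumulate at $q_c$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of R\'enyi \cite{Renyi} and Parry \cite{Parry}, much attention has been paid to the number of expansions of a point in a non-integer base. With digits $\set{0,1}$ and a base in $(1,2)$, almost every representable point has a continuum of expansions \cite{Sid03}, but each of the cardinalities $1,2,\ldots,\aleph_0$ occurs for a suitable base and point \cite{EHJ,EJ}. The Hausdorff dimension of the set of points with one expansion is continuous in the base and has a Devil's staircase behavior \cite{KKL,AK}, and it can be computed from a kneading invariant \cite{BSV,LSZ}. Points with several expansions are less well understood; see \cite{Baker,BZ,Sid09}.

We work with the digits $\set{0,1,q}$, where $q>1$ is also the base. A \emph{$q$-expansion} of $x$ is a sequence $(d_i)\in\set{0,1,q}^\N$ with
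\[
x=((d_i))_q:=\sum_{i=1}^\f\frac{d_i}{q^i}.
\]
The points having such an expansion form the attractor $E_q$ of the maps $\phi_d(x)=(x+d)/q$, $d\in\set{0,1,q}$. For $k=1,2,\ldots,\aleph_0$ denote by $\U_q^{(k)}$ the set of points with exactly $k$ expansions, and put
\[
\U_q:=\U_q^{(1)},\qquad D(q):=\dim_H\U_q.
\]
Let $q_c\approx2.32472$ be the real root of $x^3-3x^2+2x-1$, and let $q^*=(3+\sqrt5)/2$. Part (i) of the following theorem is due to Zou, Lu and Li \cite{ZLL}, and the other parts to Dajani, Jiang, Kong and Li \cite{DJKL}.

\begin{theorem}\label{th:known}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item $D(q)=0$ for $q\le q_c$, and $D(q)=\log q_c/\log q$ for $q\ge q^*$.
\item $\dim_H\U_q^{(k)}=D(q)>0$ for all $q>q_c$ and all integers $k\ge2$.
\item $\U_q^{(\aleph_0)}$ is at most countable for $q\notin(q_c,q^*)$, and $\dim_H\U_q^{(\aleph_0)}\le D(q)$ for $q\in(q_c,q^*)$.
\end{enumerate}
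\end{theorem}

The same authors and Xi \cite{DJKLX} extended the case $q>q^*$ to a class of self-similar sets whose overlaps are whole cylinders. For that class they also determined which of the corresponding Hausdorff measures are finite, and they found again that at most countably many points have exactly $\aleph_0$ codings. The bases in $(q_c,q^*)$ are not covered, because a second overlap appears which in general is not a cylinder. Three questions about these bases were asked in \cite[Section 6]{DJKL}. Is there a uniform formula for $D(q)$? Does $D$ behave like a Devil's staircase? Can $\U_q^{(\aleph_0)}$ have positive dimension? We answer all three in the affirmative.

For $q\in[q_c,q^*)$ put
\[
p:=\frac1{q-1},\qquad r:=\frac1q+\frac1{q-1},\qquad M:=\frac q{q-1}.
\]
Then $E_q=[0,M]$ is the union of the consecutive intervals
\[
I_0=[0,1/q],\quad S_1=[1/q,p],\quad I_1=[p,1],\quad S_2=[1,r],\quad I_q=[r,M],
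\]
where $S_1=\phi_0(E_q)\cap\phi_1(E_q)$ and $S_2=\phi_1(E_q)\cap\phi_q(E_q)$. Define $Tx=qx-d$ for $x\in I_d$. Given $x\in E_q$, let $\tau\in\set{0,1,\ldots,\f}$ be the first time $n$ at which $T^nx\notin I_0\cup I_1\cup I_q$, and for $0<t<1$ set
\[
Q_x(t):=\sum_{\substack{0\le n<\tau\\ T^nx\in I_q}}t^n,\qquad
P_x(t):=t(1-t)\sum_{\substack{0\le n<\tau\\ T^nx\in I_1}}t^n+
\begin{cases}
t^{\tau+1}&\text{if }T^\tau x\in S_1,\\
t^{\tau}&\text{if }T^\tau x\in S_2,\\
0&\text{if }\tau=\f.
\end{cases}
\]
The orbits of the two endpoints of $S_2$ determine the power series
\[
K_q(t):=\big(1-P_1(t)\big)Q_r(t)-\big(1-P_r(t)\big)Q_1(t).
\]
It is a version of the kneading determinant of Milnor and Thurston \cite{MT}, and plays the role that the kneading invariant has for two digits in \cite{BSV,LSZ}.

\begin{main}\label{th:1}
Let $q\in(q_c,q^*)$. Then $K_q$ has a smallest zero $t_q$ in $(0,1)$, and
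\[
\dim_H\U_q^{(k)}=s:=-\frac{\log t_q}{\log q}\qquad\text{for every integer }k\ge1.
\]
Moreover, $0<\HH^s(\U_q)<\f$, while $\HH^s(\U_q^{(k)})=\f$ for every integer $k\ge2$.
\end{main}

The next theorem describes how this dimension varies with the base.

\begin{main}\label{th:2}
The function $q\mapsto1/t_q$ is continuous and non-decreasing on $(q_c,q^*)$, with limits $1$ and $q_c$ at the endpoints. It is locally constant on an open set of full Lebesgue measure. Consequently $D$ is continuous on $(1,\f)$, and $D'<0$ almost everywhere on $(q_c,\f)$.
\end{main}

Our last theorem shows that the equality in Theorem \ref{th:known} (ii) extends to $k=\aleph_0$ for many bases.

\begin{main}\label{th:3}
Let $q_0\in\set{q_c}\cup[1+\sqrt2,q^*]$, and let $W$ be a neighborhood of $q_0$.
\begin{enumerate}[{\rm(i)}]
\item There is a continuum of bases $q\in W$ with $\dim_H\U_q^{(\aleph_0)}=\dim_H\U_q>0$.
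\item If $0\le\delta<D(q_0)$, then
\[
\dim_H\set{q\in W:\dim_H\U_q^{(\aleph_0)}>\delta}\ge D(q_0)-\delta.
\]
\end{enumerate}
On the other hand, there is $q_2>q_c$ such that $\U_q^{(\aleph_0)}$ is countable for almost every $q\in(q_c,q_2)$.
\end{main}

So the upper bound in Theorem \ref{th:known} (iii) is attained, and the interval $(q_c,q^*)$ excluded there cannot be shortened at either end. By (ii), the bases with $\dim_H\U_q^{(\aleph_0)}>0$ form a set of dimension at least $\log q_c/\log q^*\approx0.8765$. For comparison, Simon and Xiao \cite{SX} proved density and dimension results for the parameters of a transversal family at which \emph{some} point has infinitely many codings. Theorem \ref{th:3} requires a large set of such points, each with only countably many codings.

Section \ref{sec:2} contains preliminaries on unique expansions. Theorems \ref{th:1}, \ref{th:2} and \ref{th:3} are proved in Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5}. Section \ref{sec:6} gives two examples and the questions that we leave open.

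\section{Unique expansions}\label{sec:2}

Unless stated otherwise, $q\in(q_c,q^*)$. We treat the digit $q$ as a letter, so that one sequence can be evaluated in different bases. For a word $w=w_1\ldots w_n$ write $\phi_w=\phi_{w_1}\circ\cdots\circ\phi_{w_n}$ and $|w|=n$. Note that $\phi_{10}=\phi_{0q}$ and $\phi_1(p)=p$. With $\theta:=Tr=2+p-q$ we have
\begin{equation}\label{eq:order}
0<\theta<1/q<p<1<r<\phi_q(p)<q-1<M=1+p.
\end{equation}
Indeed, each of $\theta>0$, $r>1$ and $q-1<M$ amounts to $q<q^*$, and each of $\theta<1/q$ and $\phi_q(p)<q-1$ amounts to $q>q_c$. Also,
\[
T(I_0)=[0,1],\qquad T(I_1)=[p,q-1],\qquad T(I_q)=[\theta,M].
\]

The \emph{tails} of a sequence $(d_i)$ are the numbers $x_n=(d_{n+1}d_{n+2}\ldots)_q$, $n\ge0$. The possible first digits of a point are $0,1$ on $S_1$ and $1,q$ on $S_2$, and elsewhere the first digit is forced. Thus a sequence is a unique expansion if and only if no tail lies in $S_1\cup S_2$. If a sequence avoids the word $10$, then every tail starting with the digit $1$ is at least $p$, with equality only for $1^\f$. We call a sequence \emph{safe} if it avoids $10$ and has no tail in $S_2$.

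\begin{lemma}\label{lem:safe}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Suppose $(d_i)$ avoids $10$ and $0q$ and does not end in $1^\f$. If $x_n\in S_1$, then $d_{n+1}=0$ and $x_{n+1}\in S_2$. In particular, if $(d_i)$ is also safe, then it is a unique expansion.
\item If $(d_i)$ is safe and $x_N\in\U_q\cap[0,1)$ for some $N$, then $x_0$ has finitely many expansions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $d_{n+1}\ne0$, then $x_n>p$. So $d_{n+1}=0$ and $x_{n+1}=qx_n\ge1$. As $d_{n+2}\ne q$, we also have $x_{n+1}\le r$.

(ii) Since $p\notin\U_q$, the sequence does not end in $1^\f$. Let $(c_i)$ be an expansion of $x_0$, with tails $y_n$. We show by induction that $y_n\in\set{x_n,x_n-1}$. If $y_n=x_n$ and $c_{n+1}\ne d_{n+1}$, then $x_n\in S_1$. Hence $d_{n+1}=0$, $c_{n+1}=1$ and $y_{n+1}=x_{n+1}-1$. If $y_n=x_n-1$, then $x_n\ge1$, so $x_n>r$ and $d_{n+1}=q$. Moreover $y_n\le p$, so $c_{n+1}\in\set{0,1}$, and $y_{n+1}=x_{n+1}-c_{n+1}$. This completes the induction. Now $x_N<1$ forces $y_N=x_N\in\U_q$, so $(c_i)$ is determined by its first $N$ digits.
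\end{proof}

The dependence on the base is controlled by a transversality estimate (cf.~\cite{PS}).

\begin{lemma}\label{lem:trans}
Let $\bc,\bc'$ be sequences. For $q\ge q_c$ the derivative of $q\mapsto(\bc)_q$ lies in $[-4/5,0]$. Hence each of the functions
\[
q-1-(\bc)_q,\qquad(\bc)_q-\theta,\qquad q-1+(\bc')_q-(\bc)_q
\]
has derivative between $1/5$ and $2$. In particular, a safe sequence stays safe when $q$ increases.
\end{lemma}

\begin{proof}
The $i$-th term of $(\bc)_q$ is $0$, $q^{-i}$ or $q^{1-i}$. Its derivative is non-positive, and its absolute value is at most $q^{-2}$ for $i=1$ and at most $(i-1)q^{-i}$ for $i\ge2$. These bounds sum to $q^{-2}+p^2<4/5$. The second assertion follows, because $\theta'=-1-p^2$. Finally, a sequence avoiding $10$ is safe exactly when $x_n<q-1$ for $d_n=1$ and $x_n>\theta$ for $d_n=q$.
\end{proof}

For a word $w=w_1\ldots w_n$ let
\[
J_w:=\set{x\in E_q:\phi_{w_j\ldots w_n}(x)\in I_{w_j}\text{ for }1\le j\le n}.
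\]
This is a closed interval, possibly degenerate or empty, and $J_{wd}=T(J_w\cap I_d)$. Call $w$ \emph{admissible} if $J_w\ne\emptyset$. Subwords of admissible words are admissible, and $10$ and $0q$ are not admissible. So the number $N_n=N_n(q)$ of admissible words of length $n$ is submultiplicative, and we put
\[
\lambda=\lambda(q):=\lim_{n\to\f}N_n^{1/n}=\inf_nN_n^{1/n}.
\]
These definitions also make sense for $q=q_c$.

Let $\kappa:=\min\set{|S_1|,|S_2|}>0$. Suppose two sequences $\bc,\bc'$ first differ at position $n+1$, and their $n$-th tails lie in $I_{c_{n+1}}$ and $I_{c'_{n+1}}$ respectively. Then
\begin{equation}\label{eq:sep}
|(\bc)_q-(\bc')_q|\ge\kappa q^{-n}.
\end{equation}

We also need words that can be concatenated freely. A word $u=u_1\ldots u_n$ is a \emph{loop} if $u_1=1$, it avoids $10$ and $0q$, and
\begin{equation}\label{eq:loop}
\phi_{u_j\ldots u_n}(I_1)\cap S_2=\emptyset\qquad\text{for }1\le j\le n.
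\end{equation}

\begin{lemma}\label{lem:loop}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Every loop $u$ satisfies $I_1\subseteq J_u$ and $\phi_u(I_1)\subseteq[p,1)$. The word $1$ is a loop, and so is every finite concatenation of loops. An infinite concatenation of loops that does not end in $1^\f$ is the unique expansion of a point of $(p,1)$.
\item The set of $q\in(q_c,q^*)$ for which a given word is a loop is open. If it contains $q$, then it contains $(q,q^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $10$ and $0q$ do not occur, \eqref{eq:loop} and backward induction on $j$ give $\phi_{u_j\ldots u_n}(I_1)\subseteq I_{u_j}\setminus S_2$. The assertions on finite words follow. In an infinite concatenation, the tails at the junctions lie in $I_1$. So the sequence is safe, and Lemma \ref{lem:safe} (i) applies.

(ii) As $1=(q0^\f)_q$ and $p=(1^\f)_q$, condition \eqref{eq:loop} says that
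\begin{equation}\label{eq:loop2}
(u_{j+1}\ldots u_nq0^\f)_q<q-1\ \text{ if }u_j=1,\qquad(u_{j+1}\ldots u_n1^\f)_q>\theta\ \text{ if }u_j=q.
\end{equation}
Now use Lemma \ref{lem:trans}.
\end{proof}

Let $\ell_n=\ell_n(q)$ be the number of loops of length $n$. By Lemma \ref{lem:loop} this sequence is non-decreasing and supermultiplicative, and $\ell_n\le N_n$.

\section{Proof of Theorem \ref{th:1}}\label{sec:3}

Fix $q\in(q_c,q^*)$. The constants $C$ in this section depend only on $q$. We first show that a positive proportion of admissible words are loops. As in the work of Climenhaga and Thompson \cite{CT}, the point is that the obstructions to concatenation have a smaller growth rate.

By \eqref{eq:order} we have $z_0:=T(q-1)>p$. Put $z_j=\phi_1^{-j}(z_0)$, and let $m\ge0$ be minimal with $z_m>1$. Then $\phi_{q1^m}(I_1)\subseteq(r,q-1)$, so $v:=1q1^m$ is a loop with $\phi_v(I_1)\subseteq(p,1)$. Define $\lambda_0>\rho>1$ by
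\[
\lambda_0^{-1}+\lambda_0^{-(m+2)}=1,\qquad\rho^{-2}+\rho^{-(m+2)}=1.
\]
Counting the concatenations of $1$ and $v$, we get
\begin{equation}\label{eq:gap}
\lambda_*:=\lim_{n\to\f}\ell_n^{1/n}=\sup_n\ell_n^{1/n}\ge\lambda_0>\rho.
\end{equation}
An admissible word $w$ is \emph{good} if $J_w$ contains $I_1$ or $[\phi_q(p),q-1]$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:bad}
For every bad word $w$ there are at most $C\rho^n$ words $u_1\ldots u_n$ such that $wu_1\ldots u_j$ is bad for all $j\le n$.
\end{lemma}

\begin{proof}
These extensions of $w$, for all $n$, form a tree with root $w$. For a vertex $w'$ the interval $J_{w'}$ does not contain $I_1$, so it cannot meet both $I_0$ and $I_q$. Hence a branching vertex has either the children $w'0,w'1$ or the children $w'1,w'q$.

In the first case $J_{w'1}=[p,c]$ with $c<1$. The only possible child of $w'1$ is then $w'11$, whose interval has the same form. So $w'1$ and its descendants form a chain. Delete all such chains. At most one was attached to each remaining vertex, so it suffices to bound the number of remaining vertices of depth $n$ by $C\rho^n$.

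At a branching vertex $w'$ of the remaining tree we have $S_2\subseteq J_{w'}$. Since $w'q$ is bad, $J_{w'q}=[\theta,c]$ with $c<1$. Thus, in the direction of $w'q$, the next branching is at least $2$ levels below $w'$. Since $w'1$ is bad, $J_{w'1}=[c',q-1]$ with $c'>\phi_q(p)$. Therefore $J_{w'1}\subseteq I_q$, and $J_{w'1q1^j}\subseteq(p,z_j]\subseteq I_1$ for $0\le j<m$. Thus, in the direction of $w'1$, the next branching is at least $m+2$ levels below $w'$.

At each branching vertex give the edge to $w'q$ weight $\rho^{-2}$ and the edge to $w'1$ weight $\rho^{-(m+2)}$. Give all other edges weight $1$. The products of the weights along the paths of length $n$ from the root have sum at most $1$, and each is at least $\rho^{-(n+m+2)}$. So there are at most $\rho^{n+m+2}$ such paths.
\end{proof}

\begin{lemma}\label{lem:count}
We have $\lambda=\sup_n\ell_n^{1/n}>1$, and $C^{-1}\lambda^n\le\ell_n\le\lambda^n\le N_n\le C\lambda^n$ for all $n\ge1$.
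\end{lemma}

\begin{proof}
Let $w$ be a good word starting with $1$. Then $I_1\subseteq J_{wu}$ for $u=1^{m+1}$ or $u=q1^m$. So $\phi_v(I_1)$ lies in the interior of $J_{wu}$, and hence $wuv$ is a loop. With $m'=2m+3$, it follows that at most $\ell_{i+m'}$ good words of length $i$ start with $1$.

Every admissible word has the form $q^a0^bw$, where $w$ is empty or starts with the good word $1$. Cut $w$ after its longest good prefix, and apply Lemma \ref{lem:bad} to what follows. Since $\sum_{a,b\ge0}\rho^{-a-b}<\f$, we obtain
\begin{equation}\label{eq:conv}
N_n\le C\sum_{i=0}^n\ell_{i+m'}\,\rho^{n-i}.
\end{equation}
By \eqref{eq:gap} this gives $N_n\le C\lambda_*^n$. As $\ell_n\le N_n$, we conclude that $\lambda=\lambda_*$.

Only the lower bound on $\ell_n$ remains. The terms of \eqref{eq:conv} with $i\le n-j$ contribute at most $C\lambda^n(\rho/\lambda)^j$. Fix $j$ such that this is at most $\lambda^n/2$. The other terms contribute at most $C\ell_{n+m'}$. Since $N_n\ge\lambda^n$, we get $\ell_{n+m'}\ge C^{-1}\lambda^n$.
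\end{proof}

Put $s=\log\lambda/\log q$. Let $V_q$ be the compact set of points whose $T$-orbit stays in $I_0\cup I_1\cup I_q$ forever. Then $\U_q\subseteq V_q$. The difference is countable, since the orbit of each of its points hits $\set{1/q,p,1,r}$.

\begin{lemma}\label{lem:measure}
$0<\HH^s(\U_q\cap I_1)\le\HH^s(\U_q)<\f$.
\end{lemma}

\begin{proof}
The $N_n$ intervals $\phi_w(J_w)$ with $|w|=n$ cover $V_q$ and have length at most $Mq^{-n}$. So $\HH^s(V_q)<\f$ by Lemma \ref{lem:count}.

For positivity we use an argument of Furstenberg \cite{Fur}. Cover $V_q$ by finitely many open intervals $O_i$ that meet $V_q$ and have length less than $\kappa$. Choose $n_i\ge1$ with $\kappa q^{-n_i}\le|O_i|<\kappa q^{1-n_i}$. By \eqref{eq:sep}, the itineraries of all points of $V_q\cap O_i$ start with the same word $w^{(i)}$ of length $n_i$. By compactness, every sufficiently long admissible word starts with some $w^{(i)}$. Hence every admissible word is a concatenation of words $w^{(i)}$ followed by a word of bounded length. If $\sum_i\lambda^{-n_i}<1$, this implies $\sum_nN_n\lambda^{-n}<\f$, contrary to $N_n\ge\lambda^n$. Therefore
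\[
\sum_i|O_i|^s\ge\kappa^s\sum_i\lambda^{-n_i}\ge\kappa^s,
\]
and $\HH^s(\U_q)=\HH^s(V_q)>0$. Finally, the countably many sets $\phi_{q^a0^b}(\U_q\cap I_1)$ cover $\U_q$ up to a countable set, so $\HH^s(\U_q\cap I_1)>0$.
\end{proof}

\begin{lemma}\label{lem:infinite}
$\HH^s(\U_q^{(k)})=\f$ for every integer $k\ge2$.
\end{lemma}

\begin{proof}
The set $\Lambda=\phi_{0q^{k-1}}(\U_q\cap I_1)$ is contained in $\U_q^{(k)}$, as shown in the proof of \cite[Lemma 4.3]{DJKL}. It lies in $S_1$ and has positive $\HH^s$-measure. By \eqref{eq:order} we have $\phi_q(S_1)\subseteq(r,q-1)$ and $\phi_{1q}(S_1)\subseteq(p,1)$. So, for any loop $u$, the orbit of a point of $\phi_{u1q}(\Lambda)$ first meets $S_1\cup S_2$ at time $|u|+2$, and all expansions of this point start with $u1q$. Thus the Borel sets $\phi_{u1q}(\Lambda)$ are pairwise disjoint subsets of $\U_q^{(k)}$. By Lemma \ref{lem:count},
\[
\HH^s(\U_q^{(k)})\ge\sum_{n=1}^\f\ell_n\lambda^{-n-2}\,\HH^s(\Lambda)=\f.\qedhere
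\]
\end{proof}

\begin{lemma}\label{lem:zero}
The smallest zero of $K_q$ in $(0,1)$ is $1/\lambda$.
\end{lemma}

\begin{proof}
For $t\in(0,1)$ consider the following system for a bounded function $f$ on $E_q$ and a constant $c$:
\begin{equation}\label{eq:system}
f(x)=\begin{cases}
tf(Tx)&\text{on }I_0,\\
t(1-t)+tf(Tx)&\text{on }I_1,\\
c+tf(Tx)&\text{on }I_q,
\end{cases}
\qquad f=t\text{ on }S_1,\qquad f=1\text{ on }S_2.
\end{equation}
If the last two conditions are imposed only on the interiors of $S_1$ and $S_2$, then iteration shows that for each $c$ the unique bounded solution is $f(x)=P_x(t)+cQ_x(t)$. It satisfies $f(0)=0$, $f(p)=t$ and $f(1/q)=tf(1)$. So it solves \eqref{eq:system} exactly when $f(1)=f(r)=1$. As $Q_r(t)\ge1$, we conclude that \eqref{eq:system} is solvable if and only if $K_q(t)=0$.

For $t=1/\lambda=q^{-s}$, Lemma \ref{lem:measure} allows us to define
\[
f(x)=\frac{\HH^s(V_q\cap[0,x])}{\HH^s(V_q\cap[0,1])}.
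\]
This function is constant on $S_1$ and equals $1$ on $S_2$. Since $V_q\cap I_d=\phi_d(V_q\cap T(I_d))$, the difference $f(x)-tf(Tx)$ is constant on each $I_d$. On $I_0$ the constant is $0$, as we see at $x=0$. Hence $f(p)=f(1/q)=t$, and at $x=p$ we see that the constant on $I_1$ is $t(1-t)$. So $K_q(1/\lambda)=0$.

Conversely, let $f$ solve \eqref{eq:system} for some $t$. Write $\nu([x,y])=f(y)-f(x)$ and $\nu(\emptyset)=0$. Then $\nu(J)=t\sum_d\nu(T(J\cap I_d))$ for every closed interval $J\subseteq E_q$. Iterating gives
\[
1=\nu([0,1])=t^n\sum_{|w|=n,\ w_1\ne q}\nu(J_w)\le2t^nN_n\sup|f|
\]
for all $n\ge1$. Therefore $t\ge1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Combine Lemmas \ref{lem:measure}--\ref{lem:zero} with Theorem \ref{th:known} (ii).
\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{sec:4}

By Lemma \ref{lem:zero} we have $1/t_q=\lambda(q)$. The words avoiding $10$ and $0q$ are described by a primitive $3\times3$ matrix with characteristic polynomial $x^3-3x^2+2x-1$. So the number of such words of length $n$ is comparable to $q_c^n$, even if the first digit is prescribed.

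\begin{lemma}\label{lem:cont}
The function $\lambda$ is continuous and non-decreasing on $[q_c,q^*)$. Moreover, $\lambda(q_c)=1$ and $\lim_{q\uparrow q^*}\lambda(q)=q_c$.
\end{lemma}

\begin{proof}
Admissibility of a given word is a closed condition on $q$. Hence each $N_n$ is upper semicontinuous on $[q_c,q^*)$, and so is $\lambda=\inf_nN_n^{1/n}$. By Lemma \ref{lem:loop} (ii), each $\ell_n$ is lower semicontinuous and non-decreasing on $(q_c,q^*)$, and so is $\lambda=\sup_n\ell_n^{1/n}$.

For $q=q_c$ we have $\theta=1/q$ and $T(q-1)=p$. Thus $J_{1^j}=[p,q-1]$ and $J_{1^jq}=S_1$ for $j\ge1$, and the sets $J_{1^jq0}$ and $J_{1^jq1}$ are single points. So at most $2n$ admissible words of length $n$ start with $1$, and $N_n$ grows polynomially. Hence $\lambda(q_c)=1$. Since $\lambda\ge1$, upper semicontinuity gives continuity at $q_c$.

At $q=q^*$ we have $q-1=M$ and $\theta=0$, so the strict inequalities \eqref{eq:loop2} hold for every word. Thus, given $n$, for $q$ close to $q^*$ all words of length $n$ that start with $1$ and avoid $10$ and $0q$ are loops. Since $\ell_n^{1/n}\le\lambda\le q_c$, the limit follows.
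\end{proof}

\begin{lemma}\label{lem:plateau}
The map $q\mapsto K_q$ is locally constant on an open subset of $(q_c,q^*)$ of full Lebesgue measure.
\end{lemma}

\begin{proof}
Consider the bases for which the orbits of $T1=q-1$ and $Tr=\theta$ both reach the interior of $S_1\cup S_2$ without hitting $\set{1/q,p,1,r}$. The two finite itineraries are determined by strict inequalities. So these bases form an open set, on which $K_q$ is locally constant.

For any other base we have $q-1=(\bc)_q$ or $\theta=(\bc)_q$, where $\bc$ either ends in one of $10^\f$, $1^\f$, $q0^\f$, $1q^\f$, or avoids $10$ and $0q$. By Lemma \ref{lem:trans}, the first alternative gives only countably many bases. For the second, fix $q_1>q_c$ and one of the two equations. By Lemma \ref{lem:trans}, the first $n$ digits of $\bc$ confine a solution $q\ge q_1$ to an interval of length $O(q_1^{-n})$. There are $O(q_c^n)$ choices for these digits, so the solutions form a null set.
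\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
The assertions on $1/t_q$ are Lemmas \ref{lem:cont} and \ref{lem:plateau}. Those on $D$ follow from the formula $D(q)=\log\lambda(q)/\log q$ on $(q_c,q^*)$ and Theorem \ref{th:known} (i).
\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{sec:5}

We will construct expansions that visit $S_2$ infinitely often, in such a way that at each visit the other choice of digit leads to only finitely many expansions. This is the pattern of Baker's null infinite points \cite{Baker}. The visits take place at a sparse set of times, and the base is chosen so that an expansion which branches off at one visit misses all later visits. Most digits then remain free. A sparse difference of expansions also underlies an example in \cite{SX} of an overlap with full dimension.

The construction perturbs bases of the following kind. A base $q\in(q_c,q^*)$ is a \emph{seed} if there are words $\bx,\by,\bx',\bx''$ of equal length such that:
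\begin{enumerate}
\item[(S1)] $(1\bx1^\f)_q=(q\by1^\f)_q$, that is, $q-1+(\by1^\f)_q-(\bx1^\f)_q=0$;
\item[(S2)] the sequences $\bx1^\f$, $\by1^\f$, $1\bx'1^\f$, $1\bx''1^\f$ are safe, and $\bx,\bx',\bx''$ avoid $0q$;
\item[(S3)] at each position, one of $\bx',\bx''$ has the digit of $\bx$ and the other has the digit $1$.
\end{enumerate}
Note that $\bx$ starts with $q$, because $(\bx1^\f)_q\ge q-1>r$. Also, $1\bx1^\f$ is not safe by (S1). So $\bx''\ne\bx$, and $\bx'$ contains a digit other than $1$.

\begin{lemma}\label{lem:seed1}
The seeds accumulate at $q_c$.
\end{lemma}

\begin{proof}
For $j\ge1$ take $\bx=q1^jq$, $\by=0^{j+2}$, $\bx'=q1^{j+1}$ and $\bx''=1^{j+1}q$. Then (S3) holds. Since $r<\phi_q(p)<q-1$, condition (S2) holds for all $q\in(q_c,q^*)$. Condition (S1) reads
\[
q-1-\phi_q(p)-(q-1-p)q^{-j-2}=0.
\]
At $q_c$ the left side is negative and tends to $0$ as $j\to\f$. By Lemma \ref{lem:trans} it has a zero greater than $q_c$, and this zero tends to $q_c$.
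\end{proof}

The next proof adapts Newhouse's gap lemma \cite{New}, which Sidorov \cite{Sid09} used to find points with two expansions. We take advantage of the fact that our two Cantor sets have the same contraction ratio.

\begin{lemma}\label{lem:seed2}
The seeds are dense in $[1+\sqrt2,q^*]$.
\end{lemma}

\begin{proof}
Fix $q\in(1+\sqrt2,q^*)$.

\emph{Step 1: two Cantor sets.} Put $\varepsilon=q^2-2q-1\in(0,1)$, $g=1/(q+1)$, and
\[
a=((1q)^\f)_q=p+g,\qquad a'=((q1)^\f)_q=p+qg,\qquad b'=(q01^\f)_q=1+p/q^2.
\]
Direct calculation gives
\[
1-a=\frac{\varepsilon}{q^2-1},\qquad p-\frac aq=g,\qquad b'-r=\frac{\varepsilon}{q^2},\qquad a'-b'=g-\frac{g\varepsilon}{q^2}=g\Big(\frac2q+\frac1{q^2}\Big).
\]
Let $j\ge0$ be minimal with $q^{-j-1}<\varepsilon$, so that $q^{-j-1}\ge\varepsilon/q>g\varepsilon$. Put $b=(q00q^j1^\f)_q=b'-q^{-j-3}$. Then
\begin{equation}\label{eq:bridges}
a<1<r<b<b',\qquad b'-a\le g,\qquad a'-b'\ge g/q,\qquad a'-b\ge g,
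\end{equation}
where we used $b'-a=g(q-1-2/q-1/q^2)$.

Given intervals $H_0,H_1,H_q$ and an initial interval, form a directed graph by drawing an edge labeled $d$ from $J$ to $\phi_d^{-1}(J\cap H_d)$ whenever $J\cap H_d$ has non-empty interior. Paths start at the initial interval and are identified with their sequences of labels. We use two such graphs.

For the first, take $(H_0,H_1,H_q)=([0,a/q],[p,a],[b',M])$ and start at $[p,M]$. The vertices are
\[
[p,M],\quad[p/q,M],\quad[p,a'],\quad[p/q,a],\quad[p,a].
\]
The infinite paths are the sequences that do not start with $0$ and avoid $10$, $0q$, $1qq$ and $q00$. For the second, take $(H_0,H_1,H_q)=([0,p],[p,a],[b,M])$ and start at $[0,M]$. With $\beta=qb-q<p/q$, the vertices are
\[
[0,M],\quad[\beta,M],\quad[q\beta,M],\quad[(q^i1^\f)_q,M]\ \ (0\le i\le j),\quad[p,a'],\quad[\beta,a].
\]
Its paths avoid $10$. Let $X$ and $Y$ be the compact sets of values of the infinite paths in the two graphs.

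The \emph{holes} are $(a/q,p)$ and $(a,b')$ for $X$, and $(a,b)$ for $Y$. Each vertex either contains a given hole or misses it. A \emph{gap of order $n$} is an interval $\phi_w(G)$, where $w$ is a path of length $n$ and $G$ is a hole in its last vertex. The sets $X$ and $Y$ are obtained from $[p,M]$ and $[0,M]$ by removing all gaps, and they contain the endpoints of their gaps. A vertex containing the hole $(a/q,p)$ contains $[p/q,a]$. A vertex containing one of the other holes contains $[p,a']$. So \eqref{eq:bridges} yields the following. A gap of order $n$ has length at most $gq^{-n}$. On each side it has an adjacent closed interval, a \emph{flank}, which lies in the convex hull of the set, meets no gap of order at most $n$, and has length $gq^{-n-1}$ for $X$ and $gq^{-n}$ for $Y$.

\emph{Step 2: $X$ meets $Y':=Y+q-1$.} Suppose not. Call two gaps \emph{linked} if each contains exactly one endpoint of the other. The point $q-1=\min Y'$ lies in a gap $G$ of $X$, and the right endpoint of $G$ lies in a gap $G'$ of $Y'$. These gaps are linked.

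Now let $G$ and $G'$ be any linked gaps of $X$ and $Y'$, of orders $n$ and $n'$. If $n'\le n$, then $|G|\le gq^{-n'}$, so the endpoint of $G$ outside $G'$ lies in a flank of $G'$. It therefore lies in a gap of $Y'$ of order greater than $n'$, and this gap is linked with $G$. If $n'>n$, then $|G'|\le gq^{-n-1}$, and in the same way $G'$ is linked with a gap of $X$ of order greater than $n$. We obtain linked pairs with $n+n'\to\f$. But $\operatorname{dist}(X,Y')\le\min\set{|G|,|G'|}$ for every linked pair, so this distance is $0$, a contradiction.

\emph{Step 3: seeds near $q$.} By Step 2 there are paths $\bc$ and $\bc'$ in the first and second graph with $q-1+(\bc')_q-(\bc)_q=0$. All tails of paths lie in $[0,a]\cup[b,M]$, at positive distance from $S_2$. By Lemma \ref{lem:trans}, all these paths are safe for all bases in some neighborhood of $q$. In both graphs every finite path extends to one ending in $1^\f$. So there are paths $\bx1^\f$ and $\by1^\f$, with $|\bx|=|\by|$, that agree with $\bc$ and $\bc'$ in the first $n$ digits. By Lemma \ref{lem:trans}, for large $n$ equation (S1) has a solution, and this solution tends to $q$ as $n\to\f$.

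Let $q^i$ be the maximal initial run of digits $q$ in $\bx$. Obtain $\bx'$ from $\bx$ by changing the digits at positions $i-1,i-3,\ldots$ to $1$, and define $\bx''$ by (S3). Then $1\bx'1^\f$ and $1\bx''1^\f$ are paths in the first graph. So (S2) holds as well, for large $n$.
\end{proof}

Now fix a seed $\hat q$ with its four words. The intervals $\phi_{1^h}(I_1)$ decrease to $\set p$ as $h\to\f$. So by (S2), if $q_1<\hat q<q_2$ are close enough to $\hat q$ and $h$ is large enough, then
\begin{equation}\label{eq:robust}
\phi_{w1^h}(I_1)\cap S_2=\emptyset\quad\text{for all }q\in[q_1,q_2]\text{ and all suffixes }w\text{ of }\bx,\ \by,\ 1\bx',\ 1\bx''.
\end{equation}
We use the following blocks of length $L=|\bx|+h+2$:
\[
\sA=11\bx1^h,\qquad\sA^*=1q\by1^h,\qquad\sB=11\bx'1^h,\qquad\sC=11\bx''1^h.
\]
By \eqref{eq:robust}, the blocks $\sB$ and $\sC$ are loops for all $q\in[q_1,q_2]$. We have $\sB\ne1^L$, and (S3) gives the digitwise identity
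\begin{equation}\label{eq:flip}
\sB-\sA=1^L-\sC.
\end{equation}

Let $\Gamma\subseteq\N$ be infinite and $\Delta=(\Gamma-\Gamma)\cap\N$. Let $\Pi\subseteq\N$ be disjoint from $\Gamma+\Delta-\Gamma$. Then $\Pi\cap\Delta=\emptyset$, and $\Gamma+\Pi$ is disjoint from $\Gamma\cup(\Gamma+\Delta)$. Let $e=(e_n)_{n\in\Pi}$ be a family of loops of length $L$ for the base $q_1$. By Lemma \ref{lem:loop} they are loops throughout $[q_1,q_2]$. Define
\[
\xi=\bx1^h\xi_1\xi_2\ldots,\qquad\eta=\by1^h\eta_1\eta_2\ldots,
\]
where $\xi_n=\sC$ for $n\in\Delta$, $\eta_n=e_n$ for $n\in\Pi$, and all other blocks $\xi_n,\eta_n$ equal $1^L$. Consider the equation
\begin{equation}\label{eq:base}
q-1+(\eta)_q-(\xi)_q=0.
\end{equation}
By (S1), its left side is $O(\hat q^{-h})$ at $\hat q$. By Lemma \ref{lem:trans}, for all large $h$, independently of $\Gamma$, $\Pi$ and $e$, it has a unique solution $q(e)\in[q_1,q_2]$.

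If $e$ and $e'$ first differ at the index $n$, then by \eqref{eq:sep} the values in base $q=q(e)$ of the corresponding sequences $\eta$ and $\eta'$ differ by at least $\kappa q^{-(n+1)L}$. So Lemma \ref{lem:trans} gives a constant $c>0$, independent of $e$, $e'$ and $n$, with
\begin{equation}\label{eq:qsep}
|q(e)-q(e')|\ge c\,q_2^{-nL}.
\end{equation}
An index is called \emph{free} if it lies outside $\Gamma\cup(\Gamma+\Delta)\cup(\Gamma+\Pi)$.

\begin{lemma}\label{lem:main}
Let $q=q(e)$, and let $\omega=\omega_1\omega_2\ldots$ be a sequence of blocks of length $L$ with
\[
\omega_n=\sA\ \text{ for }n\in\Gamma,\qquad\omega_n=\sC\ \text{ for }n\in(\Gamma+\Delta)\setminus\Gamma,\qquad\omega_n=1^L\ \text{ for }n\in\Gamma+\Pi.
\]
Suppose that along each maximal run of free indices the blocks together form a loop for the base $q$. Then $(\omega)_q\in\U_q^{(\aleph_0)}$.
\end{lemma}

\begin{proof}
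The sequence $\omega$ is a concatenation of loops and of the blocks $\omega_\gamma=\sA$, $\gamma\in\Gamma$. It avoids $10$ and $0q$ and does not end in $1^\f$. Since $\phi_{\sA}(I_1)\subseteq[p,\phi_1(r)]\subseteq[p,1)$, the tails at the junctions of this concatenation lie in $[p,1)$. By \eqref{eq:loop} and \eqref{eq:robust}, a tail can lie in $S_2$ only if it starts at the second digit of a block $\omega_\gamma$ with $\gamma\in\Gamma$. Such a tail is preceded by the digit $1$, so by Lemma \ref{lem:safe} (i) no tail lies in $S_1$. Hence any other expansion of $(\omega)_q$ first differs from $\omega$ at the second digit of some $\omega_\gamma$, $\gamma\in\Gamma$, where it has the digit $q$. It remains to show that for each $\gamma\in\Gamma$ the number of such expansions is positive and finite.

Define $\omega^\gamma$ by making the following replacements in $\omega$:
\begin{itemize}
\item in block $\gamma$, replace $\sA$ by $\sA^*$;
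\item in block $\gamma+n$ with $n\in\Delta$, replace $\sA$ by $\sB$, or $\sC$ by $1^L$, whichever applies;
\item in block $\gamma+n$ with $n\in\Pi$, replace $1^L$ by $e_n$.
\end{itemize}
By \eqref{eq:flip}, the digitwise difference $\omega^\gamma-\omega$ consists of $(\gamma-1)L+1$ zeros followed by the digitwise difference of the sequences $q\eta$ and $1\xi$. So $(\omega^\gamma)_q=(\omega)_q$ by \eqref{eq:base}.

Every $\gamma'\in\Gamma$ with $\gamma'>\gamma$ lies in $\gamma+\Delta$, so the block $\omega_{\gamma'}$ has been replaced by $\sB$. After block $\gamma$, the sequence $\omega^\gamma$ is therefore a concatenation of loops that does not end in $1^\f$. By Lemma \ref{lem:loop}, this part is the unique expansion of a point of $(p,1)$. By \eqref{eq:robust}, the part of $\omega^\gamma$ after the second digit of block $\gamma$ is safe. Its value has finitely many expansions by Lemma \ref{lem:safe} (ii), as required.
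\end{proof}

The last lemma bounds the set of exceptional bases from above.

\begin{lemma}\label{lem:upper}
For $q_c<q_1<q_2<q^*$ we have
\[
\dim_H\set{q\in[q_1,q_2]:\U_q^{(\aleph_0)}\text{ is uncountable}}\le\frac{2\log\lambda(q_2)}{\log q_1}.
\]
\end{lemma}

\begin{proof}
For such a base choose $x\in\U_q^{(\aleph_0)}$ having no expansion that ends in $q^\f$ or $1^\f$. Let $(d_i)$ be its lexicographically smallest expansion. Since $\phi_{10}=\phi_{0q}$, it avoids $10$. It contains $0q$ only finitely often, for otherwise $x$ would have a continuum of expansions. If it were safe, then by Lemma \ref{lem:safe} (i) some tail would lie in $\U_q\cap[0,1)$, contradicting Lemma \ref{lem:safe} (ii). So some tail $z$ lies in $S_2$.

The expansions of $qz-1$ form a non-empty countable compact set. It has an isolated point $\bc$, and $\bc$ must end in a unique expansion. Choose $\bc'$ in the same way for $qz-q$. Then $q-1+(\bc')_q-(\bc)_q=0$. By Lemmas \ref{lem:safe} and \ref{lem:trans}, unique expansions in base $q$ are also unique in base $q_2$. So, once we fix one of the countably many possible pairs of prefixes, there are at most $N_n(q_2)^2$ choices for the next $n$ digits of $\bc$ and $\bc'$. By Lemma \ref{lem:trans}, each choice confines $q$ to an interval of length $O(q_1^{-n})$. The bound follows.
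\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
We use the mass distribution principle (cf.~\cite{Fal}) in the following form. Let $\Omega_1,\Omega_2,\ldots$ be non-empty finite sets, $c>0$ and $B>1$. Suppose $\Psi:\prod_n\Omega_n\to\mathbb R$ satisfies $|\Psi(\omega)-\Psi(\omega')|\ge cB^{-n}$ whenever $\omega$ and $\omega'$ first differ at the index $n$. Then the uniform product measure gives
\begin{equation}\label{eq:mass}
\dim_H\Psi\Big(\prod_n\Omega_n\Big)\ge\liminf_{n\to\f}\frac{\log\#\Omega_1+\cdots+\log\#\Omega_n}{n\log B}.
\end{equation}

By Lemmas \ref{lem:seed1} and \ref{lem:seed2}, we can carry out the construction above with $[q_1,q_2]\subseteq W\cap(q_c,q^*)$ and with $q_1,q_2$ as close to $q_0$ as we wish. For an integer $R\ge1$ take $\Gamma=\set{R\,5^j:j\ge0}$. Let $Z$ be the set of positive integers that are signed sums of at most four elements of $\Gamma$. After cancellation, such a sum is at least $2/5$ of its largest term. So $Z$ has $O(\log^4n)$ elements up to $n$. It contains $\Gamma$, $\Gamma+\Delta$ and $(\Gamma+\Delta-\Gamma)\cap\N$.

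(i) Take $R=1$, and let $\Pi\subseteq\N\setminus Z$ be an infinite set with $O(\log n)$ elements up to $n$. By \eqref{eq:qsep}, the choices $e_n\in\set{1^L,\sB}$ give a continuum of bases. Fix one of them, $q=q(e)$. The indices that are not free have density zero. Given $N\ge1$, divide $\N$ into consecutive groups of $N$ indices. Fill each group consisting only of free indices with an arbitrary loop of length $NL$ for the base $q$, and put $1^L$ at all other free indices. By Lemma \ref{lem:main}, \eqref{eq:sep} and \eqref{eq:mass},
\[
\dim_H\U_q^{(\aleph_0)}\ge\frac{\log\ell_{NL}(q)}{NL\log q}.
\]
By Lemma \ref{lem:count}, the right side tends to $D(q)>0$ as $N\to\f$. The opposite inequality is Theorem \ref{th:known} (iii).

(ii) Choose integers $0<i<R$ with $i/R<1-\delta/D(q_0)$. Let $\Pi$ consist of the elements of $\N\setminus Z$ that are congruent to one of $1,\ldots,i$ modulo $R$. Since $\Gamma\subseteq R\N$, every index outside $Z$ in one of the other residue classes is free. Let each $e_n$ and each free block range over all loops of length $L$ for the base $q_1$, and put
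\[
\sigma=\frac{\log\ell_L(q_1)}{L\log q_2}.
\]
By \eqref{eq:qsep} and \eqref{eq:mass}, the bases $q(e)$ form a set of dimension at least $(i/R)\sigma$. By Lemma \ref{lem:main}, \eqref{eq:sep} and \eqref{eq:mass}, each of them satisfies $\dim_H\U_{q(e)}^{(\aleph_0)}\ge(1-i/R)\sigma$. Taking $q_1,q_2$ close to $q_0$ and then $h$ large makes $\sigma$ arbitrarily close to $D(q_0)$, by Lemmas \ref{lem:count} and \ref{lem:cont}. In particular we may assume $(1-i/R)\sigma>\delta$. So the set in (ii) has dimension at least $(i/R)D(q_0)$. Now let $i/R$ increase to $1-\delta/D(q_0)$.

Finally, by Lemma \ref{lem:cont} there is $q_2\in(q_c,q^*)$ with $\lambda(q_2)^2<q_c$. The bound in Lemma \ref{lem:upper} is then less than $1$ for every $q_1\in(q_c,q_2)$, which proves the last assertion.
\end{proof}

\section{Examples and final remarks}\label{sec:6}

The first example illustrates Theorem \ref{th:1}.

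\begin{example}
For $q=5/2$ we have $S_1=[\frac25,\frac23]$ and $S_2=[1,\frac{16}{15}]$. The orbits of $1$ and $r$ are
\[
1\mapsto\tfrac32\mapsto\tfrac54\mapsto\tfrac58\in S_1,\qquad\tfrac{16}{15}\mapsto\tfrac16\mapsto\tfrac5{12}\in S_1.
\]
Hence $P_1=t-t^2+t^4$, $Q_1=t+t^2$, $P_r=t^3$ and $Q_r=1$, so that $K_q(t)=1-2t+t^5$. This gives $1/t_q\approx1.92756$ and $\dim_H\U_{5/2}^{(k)}\approx0.7162$ for every integer $k\ge1$.

For $q=1+\sqrt2$ the two itineraries are $(1q)^\f$ and $q01^\f$, and $K_q(t)=(1-t-t^2-t^3)/(1+t)$. We recover the value $D(q)\approx0.6914$ of \cite[Example 6.2]{DJKL}.
\end{example}

A periodic version of the construction in Section \ref{sec:5} gives an explicit base for which $\U_q^{(\aleph_0)}$ has positive dimension.

\begin{example}
Let $q\approx2.41526$ be the root in $(1+\sqrt2,q^*)$ of
\[
q(q^2-2q-1)(q^6-1)=q-1.
\]
Then $11$ and $1q$ are loops. For arbitrary $u_n\in\set{11,1q}$ consider
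\[
\omega=(11qq\,u_1)(11qq\,u_2)(11qq\,u_3)\ldots.
\]
Replace the initial $11qq$ of one block by $1q00$, and that of every later block by $11q1$. Up to a power of $q$, the value changes by
\[
\frac{q^2-2q-1}{q^3}-\frac{q-1}{q^4(q^6-1)}=0.
\]
As in Lemma \ref{lem:main}, an expansion can leave $\omega$ only at the second digit of a block. What follows that digit in the modified sequence is a unique expansion, by Lemma \ref{lem:safe} (i). So $(\omega)_q$ has exactly $\aleph_0$ expansions, and
\[
\dim_H\U_q^{(\aleph_0)}\ge\frac{\log2}{6\log q}\approx0.131.
\]
\end{example}

Theorem \ref{th:3} does not determine the size of $\U_q^{(\aleph_0)}$ for every base. We have proved that countability is typical only near $q_c$.

\emph{Question 1}. Is $\U_q^{(\aleph_0)}$ countable for Lebesgue almost every $q\in(q_c,q^*)$?

The proof of Lemma \ref{lem:seed2} needs a sufficiently thick subset of $\U_q$, and $D(q)\to0$ as $q\downarrow q_c$. So our method does not give density in the whole interval.

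\emph{Question 2}. Is there an open subinterval of $(q_c,1+\sqrt2)$ on which $\U_q^{(\aleph_0)}$ is always countable?

\end{document}
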